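\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Hyp}[Thm]{Hypothesis}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GF}{GF}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\ov}{\overline}

\begin{document}

\title[Squares of conjugacy classes]{A shorter proof of the Parker--Saunders theorem on squares of conjugacy classes}
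\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Saunders proved that a normal set of elements of order $p$ in a finite group generates a soluble subgroup of restricted structure whenever its square consists of $p$-elements. We give a shorter proof of their theorem. It still depends on the classification of finite simple groups, but it needs no computer calculation and no list of small groups of Lie type.
\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of a finite group $G$ is \emph{normal} if it is a union of conjugacy classes, and its \emph{square} is $A^2=\{ab\mid a,b\in A\}$. Restrictions on the products of pairs of conjugate elements often force the subgroup $\gen{A}$ to be small. The model is the Baer--Suzuki Theorem: a conjugacy class in which every pair generates a $p$-group lies in $O_p(G)$. Xiao \cite{Xiao} and Guralnick and Robinson \cite{GR} reached the same conclusion for a class $A$ of elements of order $p$ assuming only that $A^{-1}A$ consists of $p$-elements; see \cite{GM,TV} for extensions. For squares, Guralnick and Navarro \cite{GN} showed that a class whose square is again a class generates a soluble group. The subject of this article is the following theorem of Parker and Saunders \cite{PS}.

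\begin{ThmA}
Let $p$ be a prime and let $A$ be a non-empty normal set of elements of order $p$ in a finite group $G$. Assume that $ab$ is a $p$-element for all $a,b\in A$, and put $Q=\gen{A}$. Then $Q$ is soluble. If moreover $O_p(G)=1$, then $p$ is odd, $F(Q)$ is a non-trivial $p'$-group and $Q/F(Q)$ is an elementary abelian $p$-group.
\end{ThmA}

The proof in \cite{PS} draws on the theorem of Guralnick and Navarro, a theorem of Gross on automorphisms, the classification of the simple groups with abelian Sylow $2$-subgroups, the theory of $p$-stability and a list of soluble maximal parabolic subgroups. It leaves the sporadic groups and more than twenty small groups of Lie type to a computer. For $p\ge5$ the almost simple case also follows from work of Guralnick, Malle and Tiep \cite{GMT}, again by a case analysis.

Our proof uses none of these results. It does use the classification of finite simple groups, the standard structure of the groups of Lie type, and three facts about sporadic groups recorded in the Atlas \cite{Atlas}. As in \cite{PS}, most of the work goes into solubility, which we prove in a form suited to induction.

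\begin{Thm}\label{thm:sol}
Let $p$ be a prime and let $A$ be a normal subset of a finite group. If $a^p=1$ for all $a\in A$ and $A^2$ consists of $p$-elements, then $\gen{A}$ is soluble.
\end{Thm}

There are two main savings. First, we apply the \emph{structural} half of Theorem~A, and not just solubility, to the parabolic subgroups of a minimal counterexample. In cross characteristic this lets us treat inner, diagonal, field and graph automorphisms together. Second, an element of $A$ which normalizes a nilpotent $p'$-group and centralizes its centre must centralize the whole group. This disposes of the soluble Levi factors, which account for most of the small cases in \cite{PS}.

Several ingredients are borrowed. Lemma~\ref{lem:coprime}(i) and its use in Proposition~\ref{prop:sol} streamline \cite[Lemma 3.1]{PS}, and the counting in Lemma~\ref{lem:coprime}(ii) goes back to \cite{GN}. The calculation in Lemma~\ref{lem:simple} is that of \cite[Lemma 2.1]{PS}, where it is credited to a referee. Lemma~\ref{lem:gow} is Gow's argument \cite{Gow}, which has been extended beyond simple groups by Guralnick and Tiep \cite{GT}. Characters of defect zero are applied to $A^{-1}A$ in \cite{TV} much as in our Lemma~\ref{lem:char}(i). The use of overlapping parabolic subgroups follows \cite{PS}, and conjugation by a torus inside a Bruhat cell is a device familiar from \cite{EG}.

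Section~\ref{sec:prelim} contains two lemmas, and Section~\ref{sec:sol} settles the soluble case. Section~\ref{sec:red} reduces Theorem~\ref{thm:sol} to almost simple groups, which are eliminated in Sections~\ref{sec:lie} and~\ref{sec:other}. The pieces are assembled in Section~\ref{sec:proofs}. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and permutations act on the right.

\section{Preliminary results}\label{sec:prelim}

The following is assumed throughout.

\begin{Hyp}\label{hyp}
$G$ is a finite group, $p$ is a prime, $A$ is a normal subset of $G$ with $a^p=1$ for all $a\in A$, and $A^2$ consists of $p$-elements.
\end{Hyp}

The hypothesis passes to a subgroup $H$, with $A\cap H$ in place of $A$, and to quotient groups.

\begin{Lem}\label{lem:coprime}
Let $F$ be a $p'$-subgroup of $G$ normalized by $a\in A$.
\begin{enumerate}[\rm(i)]
\item If $b\in A$ commutes with $a$ and normalizes $F$, then $C_F(ab)\le C_F(a)$. In particular, if $a^{-1}\in A$, then $a$ centralizes $F$.
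\item $C_{[F,a]}(a)=1$, and $[F,a]$ is nilpotent.
\item If $F$ is nilpotent and $a$ centralizes $Z(F)$, then $a$ centralizes $F$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $f\in C_F(ab)$. As $a$ normalizes $C_F(ab)$, the element $e=f^{-1}afa^{-1}$ lies in $C_F(ab)$. Thus $e$ is a $p'$-element commuting with the $p$-element $ab$. But $e\cdot ab=a^fb$ is a $p$-element, so $e=1$.

(ii) Let $Y=\{a^f\mid f\in F\}$. The members of $Y^2$ are $p$-elements in the coset $a^2F$, so by Sylow's Theorem in $F\gen{a}$ they are $F$-conjugate to $a^2$. Hence $\abs{Y^2}\le\abs{Y}$, and so $aY=Y^2=yY$ for every $y\in Y$. Therefore $Y$ is invariant under left multiplication by each $[a,f]=a^{-1}a^f$, which gives $[F,a]a\subseteq Y$. If $e\in C_{[F,a]}(a)$, it follows that $e^p=(ea)^p=1$, so $e=1$. By Thompson's theorem, a group with a fixed-point-free automorphism of prime order is nilpotent \cite[Theorem 10.2.1]{Gor}.

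(iii) The subgroup $[F,a]$ is normal in $F$ and meets $Z(F)$ trivially by (ii). So it is trivial.
\end{proof}

The second lemma is needed only for the sporadic groups.

\begin{Lem}\label{lem:char}
Assume that $G$ is non-abelian simple and that $A=a^G$ with $a\neq1$.
\begin{enumerate}[\rm(i)]
\item If $a^{-1}\in A$, then $G$ has no irreducible character of $p$-defect zero.
\item If $a^{-1}\notin A$, then $p^2$ divides $\abs{G}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The class sum of $A$ acts as a scalar in each irreducible representation, so
\[
\sum_{b\in A}\chi(ab)=\frac{\abs{A}\,\chi(a)^2}{\chi(1)}\qquad\text{for all }\chi\in\Irr(G).
\]
A character $\chi$ of $p$-defect zero vanishes on the non-trivial $p$-elements. If $a^{-1}\in A$, the equation then reads $\chi(1)=0$. This proves (i).

Suppose that $a^{-1}\notin A$ and that $P=\gen{a}$ is a Sylow $p$-subgroup. Burnside's transfer theorem gives $e=\abs{N_G(P):C_G(P)}\ge2$. By Brauer's theory of blocks of defect one \cite[Chapter 11]{Nav}, $G$ has at least $e$ irreducible characters each of which takes a constant value $\varepsilon=\pm1$ on the elements of order $p$. For a non-trivial such $\chi$ the equation reads $\abs{A}\varepsilon=\abs{A}/\chi(1)$. Thus $\chi$ is linear, which is absurd.
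\end{proof}

\section{The structure of a soluble group generated by \texorpdfstring{$A$}{A}}\label{sec:sol}

\begin{Prop}\label{prop:sol}
Assume that $G=\gen{A}\ne1$ is soluble and $O_p(G)=1$. Then $p$ is odd, $F(G)=O_{p'}(G)$, and $G/F(G)$ is an elementary abelian $p$-group.
\end{Prop}

\begin{proof}
Put $F=O_{p'}(G)$. Then $F(G)\le F$, and so $C_G(F)\le F$. Hence $p$ is odd by the last assertion of Lemma~\ref{lem:coprime}(i). Let $P$ be a Sylow $p$-subgroup of $G$ and put $D=\gen{A\cap P}$, a normal subgroup of $P$.

We first show that $D$ is abelian, and hence elementary abelian. If not, there are $g\in Z_2(D)$ and $a\in A\cap P$ with $c=[a,g]\ne1$. Then $c\in Z(D)$ and $ac^k=a^{g^k}\in A$ for all $k$, so $X=\gen{a,c}$ is elementary abelian of order $p^2$. As $(ac^{k+1})(ac^{k-1})=(ac^k)^2$, Lemma~\ref{lem:coprime}(i) gives $C_F(ac^k)\le C_F(ac^{k+1})$. Thus $c$ centralizes each $C_F(ac^k)$. These subgroups and $C_F(c)$ are the centralizers in $F$ of the subgroups of order $p$ in $X$, and so they generate $F$ \cite[Theorem 6.2.4]{Gor}. Hence $c\in C_G(F)\le F$, a contradiction.

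Next let $R=O_p(G/F)$ and $G^*=(G/F)/R$. Then $G^*$ acts faithfully on $V=R/\Phi(R)$ \cite[Theorem 6.3.4]{Gor}. Since $R$ normalizes the abelian group $DF/F$, we have $[V,a,a]=0$ for all $a\in A\cap P$, and hence for all $a\in A$.

Suppose that $G^*\ne1$. As $O_p(G^*)=1$, some $a\in A$ acts non-trivially on $O_{p'}(G^*)$. By Lemma~\ref{lem:coprime}(ii), the centre $Z$ of $[O_{p'}(G^*),a]$ is non-trivial and $C_Z(a)=1$, so $Z=[Z,a]$. After extending scalars, $V$ is a direct sum of weight spaces for $Z$. Some weight is non-trivial, and $a$ cannot fix it. For a non-zero vector $v$ of this weight, $v$, $va$ and $va^2$ have distinct weights, because $p\ge3$. So $v(a-1)^2\ne0$, a contradiction. Therefore $G=FP$, and it follows that $G=FD$.

Finally, for $a\in A$ the subgroup $[F,a]$ is nilpotent and normal in $F$, so it lies in $F(G)$. Thus $F/F(G)$ is central in $G/F(G)$, and $G/F(G)$ is nilpotent. Being generated by $p$-elements, it is a $p$-group. Hence $F=F(G)$ and $G/F(G)\cong D$.
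\end{proof}

\section{The reduction of Theorem~\ref{thm:sol} to almost simple groups}\label{sec:red}

Until the end of Section~\ref{sec:other}, $G$ is a counterexample to Theorem~\ref{thm:sol} of least order. Thus
\begin{equation}\label{eq:min}
\gen{A\cap H}\text{ is a soluble normal subgroup of }H\text{ whenever }H<G. \tag{$*$}
\end{equation}
In particular $G=\gen{A}$. Passing to quotients shows that $G$ has no non-trivial soluble normal subgroup. So we may fix $1\neq a\in A$ and replace $A$ by $a^G$.

If $p=2$, then any two members of $A$ generate a $2$-group, and $A\subseteq O_2(G)$ by the Baer--Suzuki Theorem. Hence $p$ is odd.

\begin{Lem}\label{lem:simple}
There is a non-abelian simple group $N$ with $N\le G=N\gen{a}\le\Aut(N)$.
\end{Lem}

\begin{proof}
The socle of $G$ has trivial centralizer, so $a$ acts non-trivially on some minimal normal subgroup $N$. Then $[N,a]$ is a non-trivial normal subgroup of $N$, so it is insoluble, and it lies in $\gen{A\cap N\gen{a}}$. By \eqref{eq:min}, $G=N\gen{a}$. Now $C_G(N)$ is normal of order at most $p$, and so is trivial.

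Suppose that $N$ is not simple. Then $N=S_0\times\dots\times S_{p-1}$, where $S_0$ is non-abelian simple and $S_i=S_0^{a^i}$. For $x\in S_0$ put $x_i=x^{a^i}$, so that $a^{x_i}=ax_{i+1}^{-1}x_i$. For $x,y\in S_0$ we obtain
\[
a^{x_{-1}}a^{y_0}=a^2n,\qquad\text{where } n=(xy)_0\,(x^{-1}y^{-1})_1 .
\]
The $p$th power of this element is $n^{a^{2(p-1)}}\cdots n^{a^2}n$, whose component in $S_0$ is $[x,y]$. So every commutator in $S_0$ is a $p$-element. However, let $L\ne1$ be a Sylow $\ell$-subgroup of $S_0$ with $\ell\ne p$. Burnside's transfer theorem provides $x\in L$ and $y\in N_{S_0}(L)$ with $1\ne[x,y]\in L$, a contradiction.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

In this section $N$ is of Lie type in characteristic $r$. The Tits group and the groups isomorphic to alternating groups are postponed to Section~\ref{sec:other}, and we view $\mathrm G_2(2)'$ as $\PSU_3(3)$ and ${}^2\mathrm G_2(3)'$ as $\PSL_2(8)$. Rank means the rank of the $BN$-pair. We write $B=UT$ for a Borel subgroup of $N$, where $U$ is a Sylow $r$-subgroup and $T$ is a complement. The following facts are standard.

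\begin{enumerate}[(L1)]
\item An element of $G$ which normalizes a non-trivial $r$-subgroup of $N$ normalizes a proper parabolic subgroup of $N$. If $r\ne p$ and $R$ is the unipotent radical of a proper parabolic subgroup, then $C_G(R)\le R$. See \cite[Theorem 3.1.3, Corollary 3.1.4]{GLS3}.
\item Let $P$ be a parabolic subgroup with unipotent radical $R$. Then $K=O^{r'}(P/R)$ is a central product of groups $K_1,\dots,K_m$ of Lie type in characteristic $r$, one for each connected component of the diagram of $P$, and $Z(K)$ is an $r'$-group \cite[Theorem 2.6.5]{GLS3}. If $K_i/Z(K_i)$ has a non-trivial soluble normal subgroup, then it is $\PSL_2(2)$, $\PSL_2(3)$ or $\PSU_3(2)$. (The group ${}^2\mathrm B_2(2)$ would arise only from the Tits group.)
\item If $a\notin\Inndiag(N)$, then $r$ divides $\abs{C_N(a)}$. If in addition $N$ has rank $1$, then $a$ is a field automorphism for a suitable choice of $B$ and $T$. See \cite[Propositions 4.9.1, 4.9.2, Table 4.7.3A]{GLS3}.
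\end{enumerate}

Note also that, in rank at least $2$, a group of diagram symmetries of odd order has at least two orbits on the nodes. Such a group is non-trivial only in type $\mathrm D_4$.

\subsection{Cross characteristic}

Here we assume that $r\ne p$.

\begin{Lem}\label{lem:gow}
The prime $r$ divides $\abs{C_N(a)}$.
\end{Lem}

\begin{proof}
Suppose not. Then $G\le\Inndiag(N)$ by (L3). By Burnside's $p^\alpha q^\beta$-theorem, $N$ has an element $s$ of prime order different from $p$ and $r$. Since $s$ is semisimple, $G=NC_G(s)$ \cite[Theorem 4.2.2(j)]{GLS3}, and so $C_G(s)$ contains a $p$-element $y\in a^2N$. Thus $g=sy$ is an $r'$-element of $a^2N$ which is not a $p$-element. We obtain a contradiction by showing that $g\in A^2$. By the class multiplication formula, this amounts to
\[
\sum_{\chi\in\Irr(G)}\chi(a)^2\,\omega_\chi(g^{-1})\ne0,\qquad\text{where }\omega_\chi(x)=\frac{\abs{x^G}\chi(x)}{\chi(1)}.
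\]
We work modulo a maximal ideal of the algebraic integers containing $r$.

Let $\St$ be the restriction to $G$ of the Steinberg character of $\Inndiag(N)$. It is irreducible on $N$, and $\St(x)=\pm\abs{C_N(x)}_r$ for every $r'$-element $x$ \cite[Theorem 6.5.9]{Carter}. The characters of $G$ lying over $\St_N$ are the $\lambda\St$ with $\lambda\in\Irr(G/N)$. As $g\in a^2N$ and $\St(a)=\pm1$, together they contribute $\pm\abs{G:N}\abs{g^G}_{r'}$ to the sum. This is an integer prime to $r$.

Every irreducible character of $N$ other than $\St_N$ lies in the principal $r$-block \cite{Hum}. Hence each remaining $\chi\in\Irr(G)$ lies in a block with defect group $U$. By (L1), $g$ centralizes no conjugate of $U$. Therefore $\omega_\chi(g^{-1})\equiv0$ by the Min--Max Theorem \cite[Theorem 4.4]{Nav}, and the sum is non-zero.
\end{proof}

The next lemma is where Proposition~\ref{prop:sol} enters the induction.

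\begin{Lem}\label{lem:levi}
Suppose that $a$ normalizes a proper parabolic subgroup $P$ of $N$. Then $a$ normalizes an opposite parabolic subgroup, and hence a Levi complement of $P$. If $L$ is any $a$-invariant Levi complement of $P$, then $D=\gen{a^L}$ is an elementary abelian $p$-group, and $a$ centralizes every $r$-subgroup of $L$ which it normalizes.
\end{Lem}

\begin{proof}
Let $R$ be the unipotent radical of $P$. There are $\abs{R}$ parabolic subgroups opposite to $P$. This number is prime to $p$, so $a$ fixes one of them.

The group $H=P\gen{a}$ is proper in $G$, and (L1) gives $F(H)=R$. By \eqref{eq:min} and Proposition~\ref{prop:sol}, $\gen{A\cap H}R/R$ is an elementary abelian $p$-group. So is $D$, because $D\cap R\le L\gen{a}\cap R=1$. Finally, if $X\le L$ is an $a$-invariant $r$-subgroup, then $[X,a]\le X\cap D=1$.
\end{proof}

\begin{Lem}\label{lem:rank1}
The rank of $N$ is at least $2$.
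\end{Lem}

\begin{proof}
Suppose that $N$ has rank $1$ over $\GF(q)$. By Lemma~\ref{lem:gow}, $a$ centralizes a non-trivial $r$-element. This lies in a unique Sylow $r$-subgroup $U$, so $a$ normalizes $U$ and $C_U(a)\ne1$.

If $a\in\Inndiag(N)$, then $a$ acts as a scalar on $U/\Phi(U)$, which is a copy of $\GF(q)$ or $\GF(q^2)$. The scalar is not $1$, by (L1) and coprime action. Hence $[U,a]=U$, contrary to Lemma~\ref{lem:coprime}(ii).

So $a$ is a field automorphism and $q=q_0^p$. Choose $B$ and $T$ as in (L3). Then $[T,a]$ is a $p$-group by Lemma~\ref{lem:levi}. But $T$ contains a copy of the group of squares in $\GF(q)^\times$ with its Galois action, so $\abs{[T,a]}$ is divisible by the odd number $(q_0^p-1)/(q_0-1)$. This number exceeds $p$ and is not divisible by $p^2$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:borel}
No Borel subgroup of $N$ is normalized by $a$.
\end{Lem}

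\begin{proof}
Otherwise $a$ normalizes a pair of opposite Borel subgroups $UT$ and $U^-T$, by Lemma~\ref{lem:levi}. For each orbit $J$ of $\gen{a}$ on the nodes of the diagram, the standard parabolic subgroup $P_J$ is proper. Both $P_J$ and its standard Levi complement $L_J$ are $a$-invariant. So $a$ centralizes $U\cap L_J$ and $U^-\cap L_J$ by Lemma~\ref{lem:levi}. As $J$ varies these subgroups generate $N$, and so $a=1$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:cross}
The case $r\ne p$ does not occur.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:gow} and (L1), $a$ normalizes a proper parabolic subgroup $P$. Choose $P$ minimal, let $R$ be its unipotent radical, and take $L$ and $D$ as in Lemma~\ref{lem:levi}. Write $K=O^{r'}(L)=K_1\cdots K_m$ as in (L2). Then $m\ge1$ by Lemma~\ref{lem:borel}.

We have $[K,a]\le D\cap K\le O_p(K)$. Hence $a$ normalizes each $K_i$, for otherwise $x^{-1}x^a$ would have order $r$ for $x\in K_i$ of order $r$. Let $U_i$ be a Sylow $r$-subgroup of $K_i$. Then $N_P(RU_i)$ is a parabolic subgroup smaller than $P$, so $a$ does not normalize $U_i$. It follows that $[K_i,a]\not\le Z(K_i)$, and so $O_p(K_i/Z(K_i))\ne1$. By (L2), each $K_i/Z(K_i)$ is $\PSL_2(2)$ or $\PSU_3(2)$. Thus $p=3$ and $N$ is defined over $\GF(2)$. Moreover, $U_i$ has a unique involution $t_i$, and $U_i$ is the only Sylow $2$-subgroup of $K_i$ containing $t_i$.

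Put $t=t_1\cdots t_m$ and $z=aa^t\in D$. As $D$ is abelian, $z$ commutes with $t$. Since $z$ normalizes each $K_i$ and $\abs{Z(K)}$ is odd, $z$ commutes with each $t_i$. So $z$ normalizes the Sylow $2$-subgroup $U=RU_1\cdots U_m$ of $N$. Also, Lemma~\ref{lem:coprime}(i) gives
\[
C_R(z)\le C_R(a).
\]
By (L1), $z\ne1$, so $z$ has order $3$.

If $N$ is $\Sp_{2n}(2)$ or $\mathrm F_4(2)$, then $G=N$ and $N_G(U)=U$, which is impossible. So $N$ is of type $\mathrm A$, $\mathrm D$ or $\mathrm E$, possibly twisted. In these groups $Z(U)$ has order $2$, and $C_N(Z(U))$ is a parabolic subgroup whose unipotent radical $E$ is extraspecial with centre $Z(U)$ \cite[\S4]{CKS}. Now $Z(U)\le R$ by (L1), and $z$ centralizes $Z(U)$. Hence $a$ centralizes $Z(U)$, and so normalizes $E$. By Lemma~\ref{lem:coprime}(iii), $a$ centralizes $E$, contrary to (L1).
\end{proof}

\subsection{Defining characteristic}

Now $r=p$. Since $\Inndiag(N)/N$ is a $p'$-group, either $a\in N$ or $a\notin\Inndiag(N)$.

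\begin{Lem}\label{lem:defrank}
The rank of $N$ is $1$.
\end{Lem}

\begin{proof}
Suppose not. Let $S$ be a Sylow $p$-subgroup of $G$ containing $U$. For each orbit $J$ of $S$ on the nodes of the diagram, put $H_J=O^{p'}(P_J)S$, where $P_J$ is the standard parabolic subgroup. These are proper subgroups, and they generate $G$. If $A\cap S\subseteq O_p(H_J)$, then $A\cap H_J=A\cap S$ by Sylow's Theorem, so $H_J$ normalizes $\gen{A\cap S}$. As $O_p(G)=1$, this cannot happen for every $J$. Replacing $a$ by a conjugate, we may therefore fix $J$ with $a\in S\setminus O_p(H_J)$.

Use bars for images modulo the unipotent radical of $P_J$, and put $H=\ov{H_J}$ and $K=O^{p'}(\ov{P_J})$. Then $H/K$ is a $p$-group, so $C_H(K)$ is a nilpotent normal subgroup of $H$. As $\ov a\notin O_p(H)$, we have $[K,\ov a]\ne1$. In fact $[K,\ov a]\not\le Z(K)$, because $K$ has no non-trivial homomorphism into the $p'$-group $Z(K)$. But $[K,\ov a]$ is a soluble normal subgroup of $K$ by \eqref{eq:min}, and $S$ permutes the factors of $K$ transitively. By (L2), $p=3$ and each factor is $\SL_2(3)$ or $\PSL_2(3)$.

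Hence $E=O_2(K)$ is a normal Sylow $2$-subgroup of the $\{2,3\}$-group $H$. Since $C_H(E)=Z(E)\times O_3(H)$, the element $\ov a$ does not centralize $E$. Lemma~\ref{lem:coprime}(iii) now gives $\abs{Z(E)}>2$.

If $\abs{J}=3$, then $N=\mathrm D_4(3)$ and $J$ consists of the three end nodes. The three involutions $h_\alpha(-1)$, $\alpha\in J$, coincide in the simple group. So $E$ is extraspecial of order $2^7$, a contradiction.

Thus $J=\{\alpha\}$ and $K\cong\PSL_2(3)$, which means that $h_\alpha(-1)=1$ in $N$. Then all the Cartan integers $\gen{\beta,\alpha^\vee}$ are even, so $N=\mathrm B_n(3)$ with $n\ge2$ and $\alpha$ is the short simple root. Here $G=N$, and $\ov a$ lies in the image of the root subgroup of $\alpha$. For the adjacent simple root $\beta$ we have $\gen{\alpha,\beta^\vee}=-1$, so $h_\beta(-1)$ inverts $\ov a$. By Lemma~\ref{lem:coprime}(i) applied in $\ov{P_J}$, the element $\ov a$ centralizes $E$, again a contradiction.
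\end{proof}

\begin{Lem}\label{lem:def}
The case $r=p$ does not occur.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:defrank}, $N$ is $\PSL_2(q)$ with $q\ge7$, $\PSU_3(q)$, or ${}^2\mathrm G_2(q)$ with $q\ge27$, where $q$ is a power of $p$.

Suppose that $a\in N$. Let $n\in N_N(T)$ represent the non-trivial element of the Weyl group, so that $N\setminus B=BnU=Un^{-1}B$. Since $A\not\subseteq B$, conjugation by elements of $U$ produces $b=xn\in A$ and $c=n^{-1}y\in A$ with $x,y\in B$. For every $t\in T$,
\[
b^tc=t^{-1}x(ntn^{-1})y
\]
is a $p$-element of $B$, and so lies in $U$. As $B/U\cong T$ is abelian, comparison with the case $t=1$ gives $ntn^{-1}=t$. Thus $n$ centralizes $T$. But in $\PSL_2(q)$ and ${}^2\mathrm G_2(q)$ the element $n$ inverts $T$, which is cyclic of order greater than $2$. In $\PSU_3(q)$ it acts by $t\mapsto t^{-q}$ on the cyclic group $T$, whose order $(q^2-1)/\gcd(3,q+1)$ does not divide $q+1$. This is a contradiction.

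So $a$ is a field automorphism by (L3), and $q=q_0^p$. Put $N_0=O^{p'}(C_N(a))$, the group of the same type over $\GF(q_0)$. By the normal basis theorem, $Z=Z(U)$ is a free $\GF(p)\gen{a}$-module. Hence $1\ne C_Z(a)\le[Z,a]$, and
\[
aC_Z(a)\subseteq a[Z,a]=\{a^z\mid z\in Z\}\subseteq A.
\]
Applying \eqref{eq:min} to $N_0\times\gen{a}$, we see that $C_Z(a)$ has soluble normal closure in $N_0$. This forces $N_0\cong\PSL_2(3)\cong\Alt(4)$. But then $ax\in A$ for every $x\in N_0$ of order $3$. Two such elements $x,y$ can be chosen with $xy$ an involution, and then $(ax)(ay)$ has order $6$, a contradiction.
\end{proof}

\section{Alternating groups and sporadic simple groups}\label{sec:other}

For the groups in this section $\Out(N)$ is a $2$-group, so $G=N$.

\begin{Lem}\label{lem:alt}
The group $G$ is not $\Alt(n)$ with $n\ge5$.
\end{Lem}

\begin{proof}
We may assume that $(1,2,\dots,p)$ is a cycle of $a$. If $p\ge5$, let $b=a^{(1,2)(3,4)}$. Then $ab$ preserves $\{1,\dots,p\}$, fixes $1$ and moves $2$, so it is not a $p$-element.

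If $p=3$, then $A$ is a full conjugacy class of $\Sym(n)$, because $n\ge5$. If $a=(1,2,3)$, take $b=(1,2,4)$; then $ab$ is an involution. Otherwise we may assume that $(4,5,6)$ is another cycle of $a$. Obtain $b\in A$ from $a$ by replacing $(1,2,3)(4,5,6)$ with $(1,2,4)(3,6,5)$; then $ab$ has a cycle of length $5$.
\end{proof}

\begin{Lem}\label{lem:spor}
The group $G$ is neither a sporadic simple group nor the Tits group.
\end{Lem}

\begin{proof}
The character tables in \cite{Atlas} show the following for these groups and odd primes $p$.
\begin{enumerate}[(a)]
\item $G$ has a character of $p$-defect zero, unless $p=3$ and $G$ is $\mathrm{Suz}$ or $\mathrm{Co}_3$ (see also \cite{GO}).
\item If $p^2$ divides $\abs{G}$, then every element of order $p$ is conjugate to its inverse, unless $p=7$ and $G=\mathrm{He}$.
\end{enumerate}
By Lemma~\ref{lem:char}, only these three exceptions remain. In each of them a Sylow $p$-subgroup $P$ lies in two non-isomorphic maximal subgroups \cite{Atlas}:
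\[
\begin{array}{llll}
\mathrm{Suz}, & p=3: & 3^5{:}\mathrm M_{11}, & 3{\cdot}\PSU_4(3){:}2;\\
\mathrm{Co}_3, & p=3: & 3^5{:}(2\times\mathrm M_{11}), & 3^{1+4}{:}4.\Sym(6);\\
\mathrm{He}, & p=7: & 7^2{:}\SL_2(7), & 7^{1+2}{:}(\Sym(3)\times3).
\end{array}
\]
For each listed subgroup $M$, the $p$-elements of the soluble radical of $M$ lie in $O_p(M)$. So $A\cap M=A\cap P$ by \eqref{eq:min}, and therefore $M=N_G(\gen{A\cap P})$. This cannot hold for two different subgroups $M$.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
By Lemma~\ref{lem:simple}, a counterexample of least order is almost simple with socle $N$. Lemmas~\ref{lem:alt} and~\ref{lem:spor} exclude the alternating groups, the sporadic groups and the Tits group as possibilities for $N$. Lemmas~\ref{lem:cross} and~\ref{lem:def} exclude the remaining groups of Lie type. By the classification of finite simple groups, no counterexample exists.
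\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:sol} shows that $Q$ is soluble. Suppose that $O_p(G)=1$. Since $Q$ is a non-trivial normal subgroup of $G$, we have $O_p(Q)=1$ and $F(Q)\ne1$. The remaining assertions follow from Proposition~\ref{prop:sol} applied to $Q$.
\end{proof}

\end{document}
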